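\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}

\title{Jet types of conformal fields on components of their zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a conformal vector field on a pseudo-Riemannian manifold of signature $(p,q)$, $p+q\ge3$, we determine how the conformal type of the 2-jet varies on a connected component of the zero set. No genericity is assumed. Two discrete invariants, the depth and the sign, separate the types on a component, and so does the 1-jet. We describe all families of types that can occupy a component and find, in every signature, the exact maximum of their number $t$. It satisfies $(t+1)(t+4)\le10(\min(p,q)+1)$, with equality for infinitely many values of $\min(p,q)$. At essential zeros with vanishing divergence, equivalence of 2-jets implies equivalence to infinite order. The projective structure on the set of such zeros is flat, and its distinguished 1-form has an explicit normal form.
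\end{abstract}

\section{Introduction}\label{in}
Let $(M,g)$ be a pseudo-Riemannian manifold of signature $(p,q)$ and dimension $n=p+q\ge3$. A \emph{conformal field} on $M$ is a vector field $v$ with $\pounds_vg=\phi g$ for a function $\phi$. Equivalently,
\begin{equation}\label{cnf}
2\nabla v=A+\phi\,\mathrm{Id},\qquad\text{with $A$ skew-adjoint and }\phi=(2/n)\operatorname{div}v.
\end{equation}
We denote by $Z$ the zero set of $v$ and by $N$ a connected component of $Z$. The \emph{type} of a zero is the conformal-equivalence class of the 2-jet of $v$ at that zero.

Derdzinski \cite{D2} asked how the type can vary along $N$. He showed that the essential zeros in $N$ form a null totally geodesic submanifold $\varSigma$, carrying a projective structure and a 1-form $\xi$. He then proved that the type is locally constant on $N\smallsetminus\varSigma$, and on the part of $\varSigma$ where $\xi\ne0$. This leaves out all components with $\phi\ne0$, where $\xi=0$ by definition. It also leaves out the zeros of $\xi$ when $\phi=0$, and the comparison of distant points of $N$. The present paper answers the question in full.

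The main result, Theorem~\ref{main}, assigns to each zero a \emph{depth} $k\ge0$ and a \emph{sign} $\ve\in\{0,1,-1\}$. Two points of $N$ have the same type if and only if their depths and signs agree, and also if and only if their 1-jets are conformally equivalent. The points of a given type form a submanifold, and the theorem lists the types which accumulate at it. Theorem~\ref{famil} characterizes the families of types that can occupy a component.

Theorem~\ref{count} gives the largest possible number $t$ of types on one component, in every signature. For $\min(p,q)=0,1,\dots,10$ the maxima are $1,2,3,4,4,5,5,6,7,7,8$. One always has
\[
(t+1)(t+4)\le10\,(\min(p,q)+1),
\]
and equality occurs for infinitely many values of $\min(p,q)$.

Section~\ref{ho} shows that, at and near the zeros of positive depth, the same two invariants classify the jets of all orders. When $\phi=0$ on $N$, these zeros are exactly the points of $\varSigma$. Section~\ref{is} then determines which of Derdzinski's induced structures occur. If $\phi=0$, the projective structure must be flat and $\xi$ comes from a constant skew-symmetric form. If $\phi\ne0$, every projective structure is possible. The examples in Section~\ref{ex} show that the statement on higher jets extends neither to all zeros of depth zero nor to germs. One of them also corrects an assertion in the arXiv version of \cite{D2}.

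We use the description of conformal fields by adjoint tractors \cite{BEG,C}. For fields whose adjoint tractor is parallel on all of $M$, the local comparison with the flat model is an instance of the curved orbit decomposition of \v Cap, Gover and Hammerl \cite{CGH}. The linear algebra builds on Burgoyne and Cushman \cite{BC} and on Cushman and van der Kallen \cite{CK}. Section~\ref{ho} uses the method of following invariant curves into a zero. With it, Frances \cite{F2}, Frances and Melnick \cite{FM}, and \v Cap and Melnick \cite{CM} proved vanishing of curvature under assumptions on the signature or on $\nabla v$. See also \cite{DF} for the analytic Lorentzian case.

\section{Preliminaries}\label{pr}
Everything is of class $C^\infty$. Submanifolds are embedded and may be disconnected.

Let conformal fields $v,v'$ on $(M,g)$ and $(M',g')$ vanish at $x$ and $x'$, and let $1\le r\le\infty$. Their $r$-jets at these points are \emph{conformally equivalent} if some local diffeomorphism $\varPhi$ with $\varPhi(x)=x'$ sends the one to the other, while $\varPhi^*g'$ has the same $(r-1)$-jet at $x$ as $e^\tau g$ for some function $\tau$. For $r=1,2$ these are the notions of \cite{D2}.

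We recall the \emph{tractor bundle} $\cT$ from \cite{BEG}. The metric $g$ identifies it with $\R\oplus TM\oplus\R$. Its fibre metric $\langle\,,\rangle$ has the quadratic form $2\sigma\rho+g(\mu,\mu)$ on $(\sigma,\mu,\rho)$, and is parallel for the connection
\begin{equation}\label{con}
\nabla_u(\sigma,\mu,\rho)=\bigl(d_u\sigma-g(u,\mu),\ \nabla_u\mu+\rho u+\sigma Pu,\ d_u\rho-P(u,\mu)\bigr).
\end{equation}
Here $(n-2)P=\mathrm{Ric}-\mathrm{scal}\,g/(2n-2)$. The tractor $(\sigma,\mu,\rho)$ has, relative to $e^{2f}g$, the components
\begin{equation}\label{chg}
\bigl(e^f\sigma,\ e^{-f}[\mu+\sigma\nabla f],\ e^{-f}[\rho-df(\mu)-\sigma g(\nabla f,\nabla f)/2]\bigr).
\end{equation}
We set $X=(0,0,1)$ and $L=\R X$, so that $\nabla_uX=(0,u,0)$. The fibre metric, the connection, its curvature $K$ and the null line bundle $L$ depend only on the conformal class of $g$.

The \emph{flat model} is the manifold $Q$ of null rays in a pseudo-Euclidean space $V$ of signature $(p+1,q+1)$. Its conformal structure consists of the metrics $\langle dX,dX\rangle$, where $X$ selects a vector on each ray. Its tractor bundle is $Q\times V$ with the trivial connection, and $L$ is tautological. Every $B\in\so(V)$ generates a conformal field $v_B$ on $Q$, whose zeros are the rays of null eigenvectors of $B$.

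\begin{remark}\label{devel}
Let $z\mapsto\gamma(z)$ be a curve of nonzero null vectors in $V=\cT_x$, with $\gamma(0)=X_x$. A curve $y(z)$ in $M$ with $y(0)=x$ \emph{develops onto} $\gamma$ if parallel transport along it takes $\gamma(z)$ into $L_{y(z)}$. Such a curve always exists for small $z$, cf.\ \cite[Chapter~5]{Sh}. Indeed, the isometries $I:V\to\cT_y$ with $I(L_x)=L_y$ form a manifold on which $I^{-1}\nabla I$ is an $\so(V)$-valued coframe, the Cartan connection. Choose a curve $J(z)\in\mathrm O(V)$ with $J(0)=\mathrm{Id}$ and $J(z)X_x=\gamma(z)$, and solve $I^{-1}\nabla_{\partial_z}I=J^{-1}J'$ with $I(0)=\mathrm{Id}$. Then $IJ^{-1}$ is the required parallel transport.
\end{remark}

\begin{remark}\label{radia}
Given $x\in M$, we let $U$ be a sufficiently small star-shaped neighborhood of $0$ in $T_xM$, and $U'=\exp_xU$. Parallel transport along radial geodesics trivializes $\cT$ over $U'$, with fibre $V=\cT_x$. In this \emph{radial trivialization} $X$ is a $V$-valued function, and its ray defines a map $\varPsi:U'\to Q$. As $\nabla_uX=(0,u,0)$, we may assume that $\varPsi$ is a diffeomorphism onto an open set.

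Along $y(t)=\exp_xtw$, $w\in U$, let $a_0,a_1$ solve $\ddot a=-P(\dot y,\dot y)a$ with initial data $(1,0)$ and $(0,1)$. For small $U$ we have $a_0>0$ on $[0,1]$, and $a_1/a_0$ has the positive derivative $a_0^{-2}$. If $w$ is null, (\ref{con}) gives $\nabla_{\dot y}\nabla_{\dot y}X=-P(\dot y,\dot y)X$. Hence
\begin{equation}\label{lin}
X(\exp_xtw)=a_0(t)X_x+a_1(t)\,(0,w,0)\qquad\text{for null }w\in U.
\end{equation}
In particular, $\varPsi(\exp_xw)$ is then the ray of $(0,h(w)w,1)$, where $h=a_1(1)/a_0(1)$ is a smooth positive function on $U$.
\end{remark}

\section{The zero set $Z$}\label{zs}
A zero of $v$ is \emph{nonessential} if, near it, $v$ is a Killing field for some metric conformal to $g$. It is \emph{essential} otherwise. For $x\in Z$, let $C\subset T_xM$ be the null cone and $H=\Ker\nabla v_x\cap\Ker d\phi_x$. We need two known results.

\begin{theorem}[Beig \cite{Be,Ca}, Kobayashi \cite{Ko}]\label{beig}
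A zero $x$ is nonessential if and only if $\phi(x)=0$ and $\nabla\phi_x\in\nabla v_x(T_xM)$. Near such a zero, $Z$ is a submanifold with tangent space $\Ker\nabla v_x$.
\end{theorem}

\begin{theorem}[Derdzinski \cite{D1}]\label{cone}
If $x$ is an essential zero, then $Z\cap U'=\exp_x[C\cap H\cap U]$ for all sufficiently small $U,U'$ as in Remark~\ref{radia}.
\end{theorem}

Thus the components of $Z$ are open and closed in $Z$, and any two points of a component are joined in it by a piecewise smooth curve.

\section{The associated triples}\label{at}
The local flow of $v$ acts on $\cT$, preserving $\langle\,,\rangle$, $\nabla$ and $L$. By (\ref{chg}), the resulting Lie derivative is
\[
\pounds_v(\sigma,\mu,\rho)=\bigl(d_v\sigma-\tfrac12\phi\sigma,\ [v,\mu]+\tfrac12\phi\mu-\tfrac12\sigma\nabla\phi,\ d_v\rho+\tfrac12\phi\rho+\tfrac12d\phi(\mu)\bigr).
\]
The difference $S=\nabla_v-\pounds_v$ is a section of $\so(\cT)$, the \emph{adjoint tractor} of $v$. Since $[\pounds_v,\nabla_u]=\nabla_{[v,u]}$, it satisfies the well-known relations (see \cite{C})
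\begin{equation}\label{nbs}
\nabla_uS=K(u,v),\qquad SX=(0,v,-\phi/2).
\end{equation}
So $S$ is parallel along every curve in $Z$, and at points of $Z$ the line $L$ is an eigenline of $S$ for the eigenvalue $\lambda=-\phi/2$. On a component $N$, all the pairs $(\cT_x,S_x)$ are therefore isomorphic, and $\lambda$ is constant. At any zero we have
\begin{equation}\label{sze}
(S-\lambda)(\sigma,\mu,\rho)=\bigl(\phi\sigma,\ \nabla_\mu v+\tfrac12\sigma\nabla\phi,\ -\tfrac12d\phi(\mu)\bigr).
\end{equation}
In particular, $S_x$ induces $A_x/2$ on $L_x^\perp/L_x=T_xM$.

We call $(\cT_x,S_x,L_x)$ the \emph{triple associated with} the zero $x$. Isomorphisms of pairs and triples are understood to be linear isometries.

\begin{lemma}\label{tripl}
At two zeros of conformal fields, the $2$-jets are conformally equivalent if and only if the associated triples are isomorphic. The $1$-jets are conformally equivalent if and only if the values of $\lambda$ agree and the endomorphisms induced on $L^\perp/L$ are isometrically conjugate.
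\end{lemma}

\begin{proof}
The claim about 1-jets follows from (\ref{cnf}). The claim about 2-jets is a tractor form of the lemma in \cite[Section~9]{D2}, and we prove it directly.

By (\ref{sze}), the triple at $x$ is determined by $g_x,A_x,\phi(x)$ and $d\phi_x$. As $v_x=0$, these data involve only the 1-jet of $g$ and the 2-jet of $v$. The triple is conformally invariant, so equivalent 2-jets have isomorphic triples.

Conversely, let $I:\cT_x\to\cT'_{x'}$ be an isomorphism of triples. Replacing $I$ by $-I$ if necessary, we may assume that the null tractor $I^{-1}(1,0,0)$ has $\sigma>0$. By (\ref{chg}), a conformal change of $g$ turns it into $(1,0,0)$. Then $I=1\oplus I_0\oplus1$ for an isometry $I_0$ of the tangent spaces, and (\ref{sze}) shows that $I_0$ matches the values of $A,\phi$ and $d\phi$. In normal coordinates centered at a zero, differentiation of (\ref{cnf}) gives
\[
2\partial_j\partial_kv^l=\phi_{,j}\delta^l_k+\phi_{,k}\delta^l_j-\phi^{,l}g_{jk}
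\]
at the origin. Hence $\exp_{x'}\circ I_0\circ\exp_x^{-1}$ is a conformal equivalence of the 2-jets.
\end{proof}

\section{Depth and sign}\label{ds}
Let $V$ be a pseudo-Euclidean space, $B\in\so(V)$ and $\lambda\in\R$. We set
\[
T=B-\lambda,\qquad F_k=\Ker T\cap T^k(V),\qquad G_k=F_k/F_{k+1}\qquad(k\ge0).
\]
Thus $\dim G_k$ is the number of Jordan blocks of $B$ of size $k+1$ and eigenvalue $\lambda$. If $\lambda\ne0$, the whole generalized eigenspace is null.

If $\lambda=0$, then $F_1=F_0\cap F_0^\perp$ is null, and $F_k$ carries the bilinear form
\[
\beta_k(B^ku,Y)=\langle u,Y\rangle,\qquad u\in\Ker B^{k+1},\quad Y\in F_k.
\]
Since $B^j(V)=(\Ker B^j)^\perp$, this form is well defined and has the nullspace $F_{k+1}$. It is symmetric for even $k$ and skew-symmetric for odd $k$. We regard $G_k$ as equipped with the induced nondegenerate form.

Let $L=\R X$ be a null line in $F_0$. Its \emph{depth} is the largest $k$ with $L\subset F_k$. Its \emph{sign} is $\ve=\operatorname{sgn}\beta_k(X,X)$ if $\lambda=0$, and $\ve=0$ if $\lambda\ne0$. We call $(k,\ve)$ the \emph{symbol} of $L$. For $\lambda=0$, the depth is the distinguished height of \cite{CK}, and $\ve$ is the sign of the parameter used there.

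Let $\cS(B,\lambda)$ be the set of symbols of all such lines. Each $k$ with $G_k\ne0$ contributes to it as follows:
\begin{equation}\label{lst}
\begin{array}{ll}
(k,0)&\text{if $\lambda\ne0$ or $k$ is odd;}\\
(k,0),\ (k,1),\ (k,-1)&\text{if $\lambda=0$, $k>0$ is even and $G_k$ is indefinite;}\\
\text{one of }(k,1),\ (k,-1)&\text{if $\lambda=0$, $k>0$ is even and $G_k$ is definite;}\\
(0,0)&\text{if $\lambda=k=0$ and $G_0$ is indefinite;}\\
\text{nothing}&\text{if $\lambda=k=0$ and $G_0$ is definite.}
\end{array}
\end{equation}

The next lemma is the splitting argument of \cite{BC,CK}, in the form we need.

\begin{lemma}\label{block}
Let $\lambda=0$, and let $\beta_k$ be nondegenerate on a subspace $W\subset F_k$. Then there is a subspace $E\subset V$, mapped isomorphically onto $W$ by $B^k$, such that for $u,u'\in E$
\begin{equation}\label{blk}
\langle B^iu,B^ju'\rangle=\begin{cases}(-1)^i\beta_k(B^ku,B^ku')&\text{if }i+j=k,\\0&\text{otherwise.}\end{cases}
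\end{equation}
\end{lemma}

\begin{proof}
Start with any $E$ mapped isomorphically onto $W$ by $B^k$. Then $B^{k+1}E=0$, and it suffices to arrange that $\langle E,B^jE\rangle=0$ for $j=k-1,\dots,0$, in this order. Given $j$, define $J:E\to E$ by $2\langle u,B^kJu'\rangle=-\langle u,B^ju'\rangle$, and replace each $u\in E$ by $u+B^{k-j}Ju$. This changes neither $B^ku$ nor $\langle u,B^iu'\rangle$ for $i>j$. It adds to $\langle u,B^ju'\rangle$ two terms, each equal to $-\langle u,B^ju'\rangle/2$.
\end{proof}

We call $\widehat W=E\oplus BE\oplus\dots\oplus B^kE$ a \emph{block of level} $k$. By (\ref{blk}), it is nondegenerate and $B$-invariant, and any isomorphism between two spaces $(W,\beta_k)$ extends to an isomorphism of their blocks. Formula (\ref{blk}) also defines a block for any nondegenerate form with the appropriate symmetry.

Splitting off blocks, highest level first, we recover the classification in \cite{BC}: a nilpotent pair $(V,B)$ is the orthogonal sum of blocks with $W\cong G_k$, one for each $k$, and so is determined by the forms $G_k$.

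\begin{proposition}\label{witt}
For null lines $L,L'\subset\Ker(B-\lambda)$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $L$ and $L'$ have the same symbol;
\item[\rm(b)] some isometry of $V$ commuting with $B$ sends $L$ onto $L'$;
\item[\rm(c)] the endomorphisms induced by $B$ on $L^\perp/L$ and $L'^\perp/L'$ are isometrically conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (b) implies (c). We show that (a) implies (b), and that (c) implies (a). Let $L=\R X$ have the symbol $(k,\ve)$, and let $\bar B$ be the endomorphism induced on $L^\perp/L$.

First let $\lambda\ne0$. The generalized eigenspaces $V_\lambda$ and $V_{-\lambda}$ are null and dual to each other. So every automorphism of $V_\lambda$ commuting with $T$ extends to an isometry of $V$ commuting with $B$. Write $X=T^ku$, and choose a functional $\alpha$ on $V_\lambda$ with $\alpha(X)=1$ and $\alpha T^{k+1}=0$. The common kernel of $\alpha,\alpha T,\dots,\alpha T^k$ is a $T$-invariant complement of the span of $u,Tu,\dots,T^ku$. Thus $X$ ends a chain of length $k+1$ in a Jordan basis of $V_\lambda$, and (a) implies (b). The generalized $\lambda$-eigenspace of $\bar B$ is $V_\lambda/L$. Its Jordan blocks are those of $V_\lambda$, with one block of size $k+1$ shortened by one. Hence $B$ and the conjugacy class of $\bar B$ determine $k$.

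Now let $\lambda=0$. The generalized kernel of $B$ is nondegenerate, so we may assume that $B$ is nilpotent. If $\ve\ne0$, scale $X$ so that $\beta_k(X,X)=\ve$ and put $W=L$. If $\ve=0$, let $W$ be spanned by $X$ and a vector $Y\in F_k$ with $\beta_k(X,Y)=1$ and $\beta_k(Y,Y)=0$. In both cases the triple $(\widehat W,B,L)$ is determined up to isomorphism by $(k,\ve)$. The forms $G_j$ are additive under orthogonal sums and are classified by dimension and signature. Therefore $(\widehat W^\perp,B)$ is determined by $B$ and $(k,\ve)$ as well, and (a) implies (b).

Finally, $L^\perp/L$ is the orthogonal sum of $\widehat W^\perp$ and $(\widehat W\cap L^\perp)/L$. By (\ref{blk}), $B^k$ sends $\widehat W\cap L^\perp$ to vectors of $W$ which are $\beta_k$-orthogonal to $X$, and these lie in $L$. So $\bar B^k$ vanishes on the second summand. The forms $\bar G_j$ of $\bar B$ thus satisfy
\[
G_j\cong\bar G_j\quad\text{for }j>k,\qquad G_k\cong\bar G_k\oplus W.
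\]
Consequently, $k$ is the largest $j$ with $\dim G_j\ne\dim\bar G_j$. For even $k$, the signatures of $G_k$ and $\bar G_k$ then determine that of $W$, and hence $\ve$.
\end{proof}

\section{Two-jets of $v$ on a component of $Z$}\label{tj}
Let $N$ be a component of $Z$. We write $(V,B)$ for any of the isomorphic pairs $(\cT_x,S_x)$, $x\in N$, and $\lambda$ for the value of $-\phi/2$ on $N$. The \emph{depth}, \emph{sign} and \emph{symbol} of $x\in N$ are those of $L_x$ relative to $S_x$. Let $N_k$ be the set of points of $N$ of depth at least $k$.

By (\ref{sze}), a solution of $(S-\lambda)(\sigma,\mu,\rho)=X$ has $\sigma=0$. This is clear if $\phi\ne0$. If $\phi=0$, pairing the middle component with $\mu$ gives $\sigma\,d\phi(\mu)=0$, while $d\phi(\mu)=-2$. Hence
\begin{equation}\label{pos}
x\in N_1\quad\text{if and only if}\quad d\phi_x\text{ is nonzero on }\Ker\nabla v_x.
\end{equation}
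By Theorem~\ref{beig}, the set $\varSigma$ of essential points of $N$ is therefore $N_1$ if $\lambda=0$, and $N$ if $\lambda\ne0$.

We order the symbols by declaring that $(j,\eta)\preceq(k,\ve)$ when $j<k$, or when $j=k$ and $\ve\in\{0,\eta\}$.

\begin{theorem}\label{main}
Let $N$ be any component of the zero set of a conformal field $v$ on a pseudo-Riemannian manifold of dimension $n\ge3$.
\begin{enumerate}
\item[\rm(i)] For $x,y\in N$, the following are equivalent: the $2$-jets of $v$ at $x$ and $y$ are conformally equivalent; the $1$-jets are conformally equivalent; $x$ and $y$ have the same depth and sign.
\item[\rm(ii)] For $k\ge1$ the set $N_k$, if nonempty, is a null totally geodesic submanifold of dimension $\dim F_k-1$, closed as a subset of $M$. The points of $N$ with any given symbol form a submanifold.
\item[\rm(iii)] If $x\in N$ has the symbol $(k,\ve)$, then the symbols occurring in any sufficiently small neighborhood of $x$ in $N$ are exactly the $(j,\eta)\in\cS(B,\lambda)$ with $(j,\eta)\preceq(k,\ve)$.
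\end{enumerate}
\end{theorem}

\begin{proof}
Take $(V,B)=(\cT_x,S_x)$. By (\ref{nbs}), parallel transport along a curve in $N$ identifies the triple at $y$ with $(V,B,L')$ for some null line $L'\subset F_0$. Now (i) follows from Lemma~\ref{tripl} and Proposition~\ref{witt}.

The rank of $(S-\lambda)^k$ is constant on $N$. So the condition that $X$ lie in its image defines a closed set, and $N_k$ is closed. As the only symbol of depth zero is $(0,0)$, this also proves (iii) for $k=0$.

Let $x\in N_1$. It is essential, so (\ref{sze}) and Theorem~\ref{beig} give $F_0=\{(0,w,\rho):w\in H,\ \rho\in\R\}$. The null rays of $F_0$ near that of $X_x$ are thus the rays of $(0,w,1)$ with small $w\in C\cap H$. The map $w\mapsto h(w)w$ of Remark~\ref{radia} is a local diffeomorphism at $0$ and preserves every cone. Moreover, $S=B$ on $Z\cap U'$ in the radial trivialization, since $Z\cap U'$ is a union of radial geodesics by Theorem~\ref{cone}. That theorem now shows that
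\begin{equation}\label{cmp}
\begin{array}{l}
\varPsi\text{ maps $Z\cap U'$ onto a neighborhood of $\varPsi(x)$ in the set}\\
\text{of null rays of $F_0$, and it preserves symbols.}
\end{array}
\end{equation}

If $x\in N_k$, $k\ge1$, we get $N_k\cap U'=\exp_x[H_k\cap U]$ for the null subspace $H_k=\{w:(0,w,0)\in F_k\}$. As this holds at every $x\in N_k$, the first part of (ii) follows. For $k\ge1$, the points with a given symbol $(k,\ve)$ form an open subset of $N_k$, unless $\lambda=\ve=0$ and $k$ is even. In that case (\ref{cmp}) identifies them with the quadric $\beta_k(Y,Y)=0$, which is smooth away from $F_{k+1}$. The points of depth zero form a submanifold by Theorems~\ref{beig} and~\ref{cone}. Its dimension is $\dim F_0-2$ if $\lambda=0$, and $\dim F_0-1$ if $\lambda\ne0$.

For (iii) with $k\ge1$, it suffices by (\ref{cmp}) to examine the null vectors of $F_0$ close to $X=X_x$. They have depth at most $k$, and those of depth $k$ have the sign $\ve$ if $\ve\ne0$. Conversely, let a null vector $Y\in F_0$ have the symbol $(j,\eta)$. Then
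\begin{equation}\label{add}
sY+Y'\text{ is null and has the symbol $(j,\eta)$ whenever $s\ne0$ and }Y'\in F_{j+1}.
\end{equation}
Taking $Y'=X$, we obtain near $X$ all the symbols in $\cS(B,\lambda)$ with $j<k$. There remains the case $j=k$, $\ve=0\ne\eta$, in which $\lambda=0$ and $k$ is even. If $Y\in F_k$ and $\beta_k(X,Y)=1$, then $\beta_k(X+sY,X+sY)=2s+O(s^2)$ takes both signs.
\end{proof}

By Lemma~\ref{tripl} and Proposition~\ref{witt}, the elements of $\cS(B,\lambda)$ may be regarded as distinct types. The types on any component form a subset of some $\cS(B,\lambda)$. The next theorem says which subsets arise.

\begin{theorem}\label{famil}
Let $V$ have the signature $(p+1,q+1)$, $p+q\ge3$, and let $B\in\so(V)$, $\lambda\in\R$. A nonempty set $\cA\subset\cS(B,\lambda)$ is the set of all types on a component of the zero set of some conformal field if and only if
\begin{enumerate}
\item[\rm(a)] with each symbol, $\cA$ contains all smaller elements of $\cS(B,\lambda)$, and
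\item[\rm(b)] $\cA$ is not of the form $\{(k,1),(k,-1)\}$.
\end{enumerate}
The set $\cS(B,\lambda)$ itself, if nonempty, is realized by $v_B$ on the compact manifold $Q$.
\end{theorem}

\begin{proof}
Theorem~\ref{main}(iii) gives (a). It also gives (b), since otherwise the sign would be locally constant, but not constant, on the component.

Conversely, assume (a) and (b). Remove from $Q$ the null rays of $F_0$ whose symbols are not in $\cA$. They form a closed set by (a) and Theorem~\ref{main}(iii). We restrict $v_B$ to its complement. If $\cA$ has a greatest element, the component through a zero with that symbol realizes $\cA$, by Theorem~\ref{main}(iii).

Otherwise, the elements of $\cA$ of the largest depth $k$ are exactly $(k,1)$ and $(k,-1)$. Let $X_+,X_-$ be vectors with these symbols. By (b), some null $Y\in F_0$ has a symbol in $\cA$ of smaller depth. In view of (\ref{add}), the broken line with vertices $X_+$, $X_++Y$, $X_-+Y$, $X_-$ consists of null vectors with symbols in $\cA$. So the rays of $X_+$ and $X_-$ lie in one component, which realizes $\cA$.

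The last clause follows since $\cS(B,\lambda)$ satisfies (b), by (\ref{lst}).
\end{proof}

\section{The number of types}\label{nt}
For an integer $m\ge1$, let
\[
\nu(m)=\max\{3i+j-2\ :\ i,j\in\mathbb Z,\ i\ge1,\ j\ge0,\ i^2+j(j+1)\le m\}.
\]

\begin{theorem}\label{count}
Fix a signature $(p,q)$ with $p+q\ge3$, and let $m=\min(p,q)+1$. Consider the number $t$ of types on a component $N$ of the zero set, for all conformal fields on manifolds of this signature.
\begin{enumerate}
\item[\rm(i)] Among components with $\phi\ne0$, the maximum of $t$ is the largest integer with $t(t+1)\le2m$.
\item[\rm(ii)] Among components with $\phi=0$, the maximum of $t$ is $\nu(m)+1$ if $m\in\{2,3,8\}$, or if $m=14$ and $p\ne q$. In all other cases it is $\nu(m)$.
\end{enumerate}
Both maxima are attained on the flat model. One always has $(t+1)(t+4)\le10m$, and equality is attained whenever $m=(2j+1)(5j+1)$ for an integer $j\ge0$. The maximum in {\rm(ii)} is $\sqrt{10m}+O(1)$.
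\end{theorem}

\begin{proof}
By Theorems~\ref{main} and~\ref{famil}, we have to maximize the number $t$ of elements of $\cS(B,\lambda)$. Note that $m$ is the largest dimension of a null subspace of $V$.

If $\lambda\ne0$, then $t$ is the number of distinct sizes of Jordan blocks in the null space $V_\lambda$. So $1+\dots+t\le m$. Any Jordan form of size at most $m$ can be prescribed on a null subspace, with minus its transpose on a dual null subspace and $B=0$ on the orthogonal complement of their sum. This proves (i).

Let $\lambda=0$. Put $e=1$ if $G_0$ is indefinite, and $e=0$ otherwise. Among the levels $k>0$ with $G_k\ne0$, let $a$ be the number of even ones with indefinite $G_k$, $b$ the number of odd ones, and $c$ the number of even ones with definite $G_k$. By (\ref{lst}),
\[
t=e+3a+b+c.
\]
A block of odd level $k$ has $\dim W\ge2$, and by (\ref{blk}) it contains a nondegenerate subspace of signature $(k+1,k+1)$. So does a block of even level $k$ with indefinite $W$. A block of level $2i$ with definite $W$ contains one of signature $(i,i+1)$ or $(i+1,i)$. The levels are distinct, so adding these contributions gives
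\begin{equation}\label{cst}
m\ge f,\qquad n+2\ge2f+c,\qquad\text{where}\quad f=e+b(b+1)+\frac{a(a+3)}2+\frac{(a+c)(a+c+1)}2.
\end{equation}
Here each of the $a+c$ even levels $2i>0$ contributes $i$, and each of the $a$ indefinite ones contributes a further $i+1$.

None of the following changes of $(e,a,b,c)$ decreases $t$ or increases $f$:
\[
\begin{array}{lll}
\text{condition}&\text{new quadruple}&\text{change of }f\\[2pt]
c\ge2&(e,a+1,b,c-2)&2-c\\
c=1,\ e=0&(1,a,b,0)&-a\\
c=e=1,\ a>2b&(1,a,b+1,0)&2b+1-a\\
c=e=1,\ a\le2b,\ b\ge2&(1,a+1,b-2,0)&a+4-4b\\
c=e=0,\ b\ge1&(1,a,b-1,0)&1-2b\\
c=e=b=0,\ a\ge3&(1,a-1,2,0)&6-2a.
\end{array}
\]
Apply the first change until $c\le1$, and then one of the others if possible. If we reach $e=1$, $c=0$, then $t=3i+j-2$ and $f=i^2+j(j+1)$ with $i=a+1$, $j=b$. The original $t$ is then at most $\nu(m)$. The only other outcomes with $t>0$ are
\[
\begin{array}{c|cccccc}
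(e,a,b,c)&(1,0,0,1)&(0,1,0,0)&(1,0,1,1)&(0,2,0,0)&(1,1,1,1)&(1,2,1,1)\\ \hline
(t,f)&(2,2)&(3,3)&(3,4)&(6,8)&(6,8)&(9,14).
\end{array}
\]
The function $\nu$ is nondecreasing, and its values at $2,3,4,8,9,14,15$ are $1,2,4,5,7,8,9$. So $t$ can exceed $\nu(m)$ only for $m\in\{2,3,8,14\}$, and only by one.

Suppose that $m=14$ and $p=q$, so that $n+2=28$. If the original quadruple has $c\ge1$, then $f\le13$ by (\ref{cst}), and the argument above gives $t\le\nu(13)=8$. If it has $c=0$, the changes keep $c=0$, and again $t\le8$. This proves the upper bounds in (ii).

To attain them, choose the lowest possible levels and $\dim W=2$. Any quadruple with $c=0$ is then realized in the signature $(f,f)$. Adding a definite block of level $2a+2$ with $\dim W=1$ realizes the quadruple with $c=1$, in either of the signatures $(f,f+1)$ and $(f+1,f)$. A further orthogonal summand with $B=0$ removes no symbol. Thus $(1,i-1,j,0)$ yields $t\ge\nu(m)$. The exceptional values come from $(1,0,0,1)$, $(0,1,0,0)$, $(0,2,0,0)$ and $(1,2,1,1)$. The first of these requires $p\ne q$, which for $m=2$ follows from $n\ge3$.

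If $t=3i+j-2$ and $i^2+j(j+1)\le m$, the Cauchy--Schwarz inequality gives
\[
(2t+5)^2=[3\cdot2i+(2j+1)]^2\le10\,[4i^2+(2j+1)^2]\le40m+10.
\]
As $t$ and $m$ are integers, $(t+1)(t+4)\le10m$. This inequality also holds for the four exceptional values. It holds in case (i) because $t+4\le5t$. The choice $i=3j+1$ and $m=(2j+1)(5j+1)$ gives equality, with $t=10j+1$. Since $\nu$ is nondecreasing, the asymptotic formula follows.
\end{proof}

\section{Jets of higher order}\label{ho}
In this section, an \emph{invariant section} is a section $\varTheta$ of $L\otimes\cT^{\otimes d}\subset\cT^{\otimes(d+1)}$, for any $d$, with $\pounds_v\varTheta=0$. This condition reads $\nabla_v\varTheta=S\varTheta$, with $S$ acting as a derivation. We fix a zero $x$ and write $V=\cT_x$, $B=S_x$, $T=B-\lambda$. The \emph{stable subspace} of $V^{\otimes(d+1)}$ consists of the tensors whose images under $e^{tB}$ tend to $0$ as $t\to\infty$.

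\begin{lemma}\label{curve}
Let $Y\in V$ be null, with $T^rY=r!\,X_x$ for some $r\ge1$. Suppose that a curve $y(z)$, $0\le z\le z_1$, develops onto the polynomial curve $\gamma(z)=z^re^{T/z}Y$. Then every invariant section vanishes at $x$, and its values along the curve, parallel transported to $x$, lie in the stable subspace.
\end{lemma}

\begin{proof}
The vectors $\gamma(z)$ are null and nonzero, $\gamma(0)=X_x$, and $B\gamma=-z^2\gamma'+(\lambda+rz)\gamma$. Trivialize $\cT$ along the curve by parallel transport. Then $X$ is a multiple of $\gamma$, so that $BX\equiv-z^2X'=(0,-z^2y',0)$ modulo $L$. For $R=S-B$, relations (\ref{nbs}) give
\[
RX\equiv(0,v+z^2y',0)\quad\text{modulo }L,\qquad R'=K(y',v+z^2y').
\]
Hence $|R'|\le\mathrm{const}\cdot|R|$ in auxiliary norms. Since $R(0)=0$, we get $R=0$ and $v=-z^2y'$.

Thus $t\mapsto y(1/t)$ is an integral curve of $v$, along which an invariant section satisfies $d\varTheta/dt=B\varTheta$. As $L$ is spanned there by $e^{tB}Y$, for some fixed $\varOmega\in V^{\otimes d}$ we have
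\[
\varTheta=e^{tB}(Y\otimes\varOmega)=t^r\,\gamma(1/t)\otimes e^{\lambda t}e^{tB}\varOmega.
\]
The left-hand side tends to $\varTheta_x$ as $t\to\infty$, and so $e^{\lambda t}e^{tB}\varOmega\to0$. A solution of a linear system with constant coefficients which tends to zero does so exponentially. Therefore $\varTheta\to0$, which gives both claims.
\end{proof}

\begin{lemma}\label{flat}
If $x$ has positive depth and $U'$ is sufficiently small, then $K$ vanishes to infinite order at every point of $Z\cap U'$.
\end{lemma}

\begin{proof}
We first show that invariant sections vanish at $x$. By Remark~\ref{devel} and Lemma~\ref{curve}, it suffices to find a suitable $Y$. Choose $Y_1$ with $TY_1=X_x$. If $\lambda\ne0$, it is null, and we take $Y=Y_1$. If $\lambda=0$ and the depth is $1$, the functional $\langle Y_1,\cdot\,\rangle=\beta_1(X_x,\cdot\,)$ is nonzero on the null space $F_1$. Adding a vector of $F_1$ then makes $Y_1$ null. If $\lambda=0$ and the depth is at least $2$, choose $Y_2$ with $B^2Y_2=2X_x$. When $\langle Y_2,X_x\rangle\ne0$, adding a multiple of $X_x$ makes $Y_2$ null, and we use $r=2$. Otherwise $Y=BY_2/2$ is null, and we use $r=1$.

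So invariant sections vanish at all zeros of positive depth. Next, let $y=\exp_xw$, with $w\in C\cap H\cap U$, have depth zero. We claim that $w$ is a limit of null vectors $w'\in\Ker\nabla v_x$ with $d\phi(w')<0$. By (\ref{pos}), there is $u\in\Ker\nabla v_x$ with $d\phi(u)<0$. If $\lambda\ne0$, the space $\Ker\nabla v_x$ is null, and we take $w'=w+su$ with small $s>0$. If $\lambda=0$, then $(0,w,0)\notin F_1=F_0\cap F_0^\perp$ by (\ref{cmp}). Hence $g(w,w_1)\ne0$ for some $w_1\in H$. The implicit function theorem now provides null vectors $w'=w+su+O(s)w_1$, and the claim follows.

By (\ref{sze}), $T(0,w',0)$ is a positive multiple of $X_x$. In view of (\ref{lin}), the geodesic $\exp_xtw'$, $0\le t\le1$, can be reparametrized so as to satisfy the hypotheses of Lemma~\ref{curve} with $r=1$. In the radial trivialization, the value of an invariant section $\varTheta$ at $\exp_xw'$ thus lies in the stable subspace. By continuity, so does $\varTheta_y$. On the other hand, $B\varTheta_y=S_y\varTheta_y=(\nabla_v\varTheta)_y=0$. Hence $\varTheta_y=0$, and all invariant sections vanish on $Z\cap U'$.

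To pass to derivatives we use the fundamental derivative of \cite{CG}. Define a conformally invariant surjection $\pi:\so(\cT)\to TM$ by $JX\equiv(0,\pi J,0)$ modulo $L$, and set
\[
\mathcal D_J\varTheta=\nabla_{\pi J}\varTheta-J\varTheta.
\]
Since $\nabla_{\pi J}X-JX\in L$, this again lies in $L\otimes\cT^{\otimes d}$. Viewing $\so(\cT)^*$ as a subbundle of $\cT\otimes\cT$, we see that $\mathcal D\varTheta$ is an invariant section whenever $\varTheta$ is. Also, $\nabla\varTheta$ is a pointwise linear function of $\varTheta$ and $\mathcal D\varTheta$. So if all invariant sections have zero $j$-jets at a point, they all have zero $(j+1)$-jets there. By induction, they vanish to infinite order on $Z\cap U'$.

Finally, (\ref{chg}) shows that
\[
g(u,\cdot\,)\wedge g(u',\cdot\,)\ \longmapsto\ X\otimes[X\wedge(0,u,0)\wedge(0,u',0)]
\]
is a conformally invariant injection of $\Lambda^2T^*M$ into $L\otimes\cT^{\otimes3}$. It turns the $\so(\cT)$-valued 2-form $K$ into an invariant section.
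\end{proof}

\begin{theorem}\label{infin}
In any component $N$ of $Z$, the set $N_1$ has a relatively open neighborhood $N^\circ$ with the following property. For $x,y\in N^\circ$ and $1\le r\le\infty$, the $r$-jets of $v$ at $x$ and $y$ are conformally equivalent if and only if $x$ and $y$ have the same depth and sign.
\end{theorem}

\begin{proof}
Fix a point of $N_1$. In normal coordinates and the radial trivialization centered there, $\nabla=d+\omega$, where
\[
\omega_w(u)=\int_0^1tK_{tw}(w,u)\,dt.
\]
Let $\approx$ denote equality up to terms vanishing to infinite order on $Z\cap U'$. This set is star-shaped, so Lemma~\ref{flat} gives
\begin{equation}\label{ome}
\omega\approx0.
\end{equation}
Therefore $\langle dX,dX\rangle\approx g$, and the left-hand side is the $\varPsi$-pullback of a metric in the conformal class of $Q$. Next, $dS\approx K(\,\cdot\,,v)\approx0$, while $S=B$ on $Z\cap U'$. So $S\approx B$, and (\ref{nbs}) gives $d_vX\approx BX+\phi X/2$. This means that $\varPsi^*v_B\approx v$.

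At each $y\in Z\cap U'$, the $\infty$-jet of $v$ is thus conformally equivalent to that of $v_B$ at $\varPsi(y)$, a zero with the same symbol. Let $N^\circ$ be the union of these sets $Z\cap U'$. The pairs $(V,B)$ at different centers are isomorphic, and Proposition~\ref{witt} shows that equal symbols give equivalent $\infty$-jets. The converse follows from Theorem~\ref{main}(i).
\end{proof}

\section{Induced structures on $\varSigma$}\label{is}
The Levi-Civita connection induces a conformally invariant projective structure on any null totally geodesic submanifold, and in particular on $\varSigma$ and $N_1$. When $\phi=0$ on $N$, so that $\varSigma=N_1$, Derdzinski's 1-form on $\varSigma$ is $\xi_x=g(u,\cdot\,)$, for any $u\in\Ker\nabla v_x$ with $d\phi(u)=1$. He showed that $\xi$ satisfies a projective Killing equation where it is nonzero \cite[Section~6]{D2}. We denote by $\mathbb S(F_1)$ the sphere of rays of $F_1$, with its standard projective structure.

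\begin{theorem}\label{induc}
Let $N$ be a component of $Z$, with $V,B,\lambda$ as in Section~\ref{tj}.
\begin{enumerate}
\item[\rm(i)] The projective structure of $N_1$ is flat. On each connected component $\varSigma'$ of $N_1$ it is induced by a local diffeomorphism from the universal cover of $\varSigma'$ to $\mathbb S(F_1)$, equivariant under a homomorphism from $\pi_1\varSigma'$ to the centralizer of $B$ in $\mathrm O(V)$. Conversely, every connected manifold with such an equivariant map arises in this way.
\item[\rm(ii)] If $\phi=0$ on $N$, the zero set of $\xi$ is $N_2$. Near each point of $\varSigma$ there are coordinates $s^i$ in which the geodesics are straight lines and, up to a factor without zeros,
\[
\xi=(c_j+c_{ij}s^i)\,ds^j,\qquad\text{with constants $c_j$ and $c_{ij}=-c_{ji}$.}
\]
All values of these constants occur, on essential components.
\item[\rm(iii)] In contrast, every connected manifold of dimension at least two, with any projective structure, is an essential component with $\phi\ne0$ for some conformal field.
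\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{flat}, $\cT$ is flat over $\varSigma'$, and $S$ is parallel there. Trivialize $\cT$ by parallel sections over the universal cover $\widetilde\varSigma'$. The ray of $X$ defines an equivariant map to $\mathbb S(F_1)$. It is a local diffeomorphism, since $\nabla_wX=(0,w,0)$ and the dimensions agree. The geodesics of $\varSigma'$ are null, so by (\ref{lin}) they are sent into great circles.

For the converse, an equivariant map defines a section of the flat bundle $(\widetilde\varSigma'\times Q)/\pi_1\varSigma'$ over $\varSigma'$. No nonzero vector tangent to the image of this section is horizontal. Choose, along the image, a complement of the sum of its tangent bundle and the horizontal distribution. Exponentiating a small neighborhood of zero in this complement, we get an $n$-dimensional submanifold $M$ transverse to the horizontal foliation. The local projections $M\to Q$ form an atlas whose transition maps centralize $B$. So $M$ inherits a conformal structure and a conformal field from $v_B$. The image of the section is closed in $M$ and corresponds to $\mathbb S(F_1)$ in the charts. It is therefore a component of $N_1$. This proves (i).

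Let $\phi=0$ on $N$, and let $u$ be as in the definition of $\xi_x$. By (\ref{sze}), $S(0,-2u,0)=X$. Hence
\[
\beta_1(X,\nabla_wX)=-2\xi(w)\qquad\text{for }w\in T_x\varSigma.
\]
The tractors $X$ and $\nabla_wX$ span $F_1$, so $\xi_x=0$ exactly when $X$ lies in the nullspace $F_2$ of $\beta_1$. In the parallel trivialization, $\beta_1$ is constant. For a basis $e_0=X_x,e_1,\dots$ of $F_1$, define $s^i$ by requiring $X$ to be proportional to $e_0+s^ie_i$. This gives the stated form of $\xi$, with $c_j=\beta_1(e_0,e_j)$ and $c_{ij}=\beta_1(e_i,e_j)$.

Any skew-symmetric form is isomorphic to $(F_1,\beta_1)$ for the sum of two blocks. One has level $1$ and $\dim W$ equal to the rank of the form; the other has level $2$ and $\dim W$ equal to its nullity. If $\dim V<5$, add a Euclidean plane on which $B$ is invertible. Then $F_0=F_1$, so that the components of $\mathbb S(F_1)$ are essential components for $v_B$. This proves (ii).

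For (iii) we use the Riemann extensions of Patterson and Walker \cite{PW}. Given a torsion-free connection $\varGamma^k_{ij}$ on $\varSigma$, equip $T^*\varSigma$ with the metric $g=2\,dp_i\,dx^i-2p_k\varGamma^k_{ij}\,dx^idx^j$. The field $v=p_i\,\partial/\partial p_i$ has $\pounds_vg=g$. It vanishes exactly on the zero section, where $g$ induces the given connection.
\end{proof}

For instance, a compact simply connected essential component of positive dimension with $\phi=0$ is diffeomorphic to a sphere, since the map in (i) is then a covering.

\section{Three examples}\label{ex}
When $\phi=0$ on $N$, Theorem~\ref{induc}(ii) shows that the points of $\varSigma$ with $\xi\ne0$ are exactly those with the symbol $(1,0)$. They all have the same type, and it differs from the type of every zero of $\xi$. In the arXiv version of \cite{D2} (December 2011, Sections~7 and~10), constancy of the type is asserted on each component of $\varSigma$ on which $\xi$ is not identically zero. The first example shows that the zeros of $\xi$ have to be excluded there.

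\begin{example}
Let $M=\R^{2,2}\oplus\R u$ be an orthogonal sum with $\langle u,u\rangle=1$. Choose a skew-adjoint $J$ of rank two with $Ju=0$ and $J^2=0$, and let
\[
v_x=Jx+2\langle u,x\rangle x-\langle x,x\rangle u,\qquad\text{so that }\phi=4\langle u,x\rangle.
\]
The zeros with $\phi=0$ form the null plane $N=J(M)$. At $x=Jy\in N$, where $y\perp u$, we have $\nabla_wv=Jw+2\langle u,w\rangle x-2\langle x,w\rangle u$. The vector $u/4-y/2$ lies in $\Ker\nabla v_x$, and $d\phi$ equals $1$ on it. Thus $N$ is an essential component, and $\xi_x=-\langle y,\cdot\,\rangle/2$ is zero only for $x=0$. However, $(\nabla v_x)^2=-4\langle x,\cdot\,\rangle x$. So the 1-jet at $0$ is not equivalent to the 1-jet at any other point of $N$.
\end{example}

\begin{example}
Theorem~\ref{infin} does not extend to all of $N$, even for $r=3$. Let $v$ be the rotation field of the Euclidean factor in $\R^2\times M'$. Here $M'$ is connected, of dimension at least two, flat near one point, and of nonzero scalar curvature at another. All points of $N=\{0\}\times M'$ have the symbol $(0,0)$. The Weyl tensor vanishes at some of them and not at others, so their 3-jets are not all conformally equivalent.
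\end{example}

\begin{example}
In Theorem~\ref{infin}, $\infty$-jets cannot be replaced by germs. (For earlier examples in a similar spirit see \cite[Section~6]{F1}.) On $\R^4$ with coordinates $a,b,c,d$ and $\langle x,x\rangle=2ab+2cd$, let $u=\partial_c$ and
\[
v=a\partial_a-b\partial_b+2\langle u,x\rangle x-\langle x,x\rangle u.
\]
The $c$-axis consists of zeros. At the origin $\phi=0$ and $\xi\ne0$, so the points of the axis near it have the symbol $(1,0)$.

Let $M$ be the cube $|a|,|b|,|c|,|d|<1$. The integral curve $t\mapsto(\delta e^t,\delta e^{-t},-2\delta^2t,0)$ meets $M$ only for $|t|<\log(1/\delta)$, and it lies in the set $ab=\delta^2$. Take a sequence of small $\delta_j$ decreasing to $0$. The corresponding arcs have pairwise disjoint compact flow boxes, contained in $|c|<\delta_j$, whose ends lie outside the closure of $M$.

In the $j$th box, $v=\partial_t$, and the flat metric equals $e^{\tau_j}g_j$ with $g_j$ independent of $t$. Add to it $e^{\tau_j}h_j$, where the symmetric tensor $h_j$ is independent of $t$, vanishes near the lateral boundary, and makes the Weyl tensor nonzero on the arc. If the $h_j$ are small and tend to zero fast enough, we obtain a smooth metric on $M$ for which $v$ is still conformal. It agrees with the flat metric to infinite order along the $c$-axis, so the symbols there are unchanged. It is flat near every point of the axis other than $0$, and it is not conformally flat on any neighborhood of $0$.
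\end{example}

\end{document}
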